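\documentclass[11pt]{article}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\baselineskip 18pt
\begin{titlepage}
\centerline{\large\bf Sharp Bounds on the Rephasing Invariant}
\centerline{\large\bf and Maximal CP Violation with a Geometric Weak Phase}
\vspace{2cm}

\centerline{\bf Abstract}

Chen, Ge, Li and Liu postulated that the weak CP phase is the area of the
spherical triangle whose sides are the three mixing angles, and Liu reported
that Jarlskog's invariant then has a maximum of about $0.038$. We prove that
the maximum over all spherical triangles is $0.0958516$, or $99.6\%$ of the
unitarity limit, and that it is reached at exactly two points. For angles in
the first quadrant we find the maximum $M$ at every value of $m=|V_{ud}|$ and
show that $C_-<M/[m(1-m^2)^{3/2}]\le C_+$. The constants $C_-\simeq0.11524$
and $C_+\simeq0.11865$ are best possible and are given in closed form. The
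value $0.0382958$ is proved to be the largest one in all $72$ first-quadrant
versions of the postulate offered by the nine Euler parametrizations. None of
these versions holds anywhere in a region containing the present
two-standard-deviation ranges of the quark mixing parameters.
\\\\
PACS number(s): 11.30.Er, 12.15.Hh, 12.15.Ff
\end{titlepage}

\centerline{\large\bf Sharp Bounds on the Rephasing Invariant}
\centerline{\large\bf and Maximal CP Violation with a Geometric Weak Phase}
\vspace{0.5cm}

Six decades after it was first seen in kaon decays \cite{ccft}, CP violation
has become a subject of precision measurement. On the experimental side, the
angle $\gamma$ of the unitarity triangle is now measured directly to little
more than two degrees \cite{lhcb}. In theory, the Cabibbo-Kobayashi-Maskawa
(CKM) matrix \cite{cab,km} accounts for the data with three angles and one
phase, but does not explain their values.

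One attempt to remove a parameter is due to Chen, Ge, Li and Liu \cite{cgll}.
They proposed that the phase is fixed by the angles through
\begin{equation}\label{post}
\cot\frac{\delta}{2}=\frac{S}{\sqrt G},\qquad
S=1+x+y+z,\qquad G=1-x^2-y^2-z^2+2xyz .
\end{equation}
Here $(x,y,z)=(c_1,c_2,c_3)$, and $c_i=\cos\theta_i$, $s_i=\sin\theta_i$ refer
to the KM form
\begin{equation}\label{KM}
V=\begin{pmatrix}
c_1 & -s_1c_3& -s_1s_3 \\
s_1c_2 & c_1c_2c_3-s_2s_3e^{i\delta}& c_1c_2s_3+s_2c_3e^{i\delta}\\
s_1s_2 & c_1s_2c_3+c_2s_3e^{i\delta}& c_1s_2s_3-c_2c_3e^{i\delta}
\end{pmatrix}.
\end{equation}

By a classical formula \cite{erik}, Eq.(\ref{post}) says that
$\delta\in(0,2\pi)$ is the area of the triangle with sides
$\theta_i\in(0,\pi)$ on the unit sphere. This triangle exists when each side
is shorter than the sum of the other two and the perimeter is less than
$2\pi$. Equivalently, the Gram matrix of its vertices, which has unit
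diagonal, off-diagonal entries $x,y,z$ and determinant $G$, is positive
definite. The allowed points $p=(x,y,z)$ therefore form a bounded, open and
convex set $E$. We shall use the identities
\begin{gather}
S^2+G=2(1+x)(1+y)(1+z),\label{id1}\\
G=(1-y^2)(1-z^2)-(x-yz)^2=(1-x)(1+x-2yz)-(y-z)^2 .\label{id2}
\end{gather}

The size of CP violation is measured by Jarlskog's rephasing invariant
\cite{jar}, whose modulus is
\begin{equation}\label{X}
X=s_1^2s_2s_3\,|c_1c_2c_3\sin\delta| .
\end{equation}
Unitarity alone gives $X\le1/(6\sqrt3)\simeq0.096225$ \cite{dgw}; for the
maximum with one row of moduli fixed, see \cite{hrx}. Under Eq.(\ref{post}),
Liu \cite{liu} reported without proof the maximum $0.038296$, at
$c_1=0.49666$ and $c_2=c_3=0.56766$. That paper states only the triangle
inequalities as conditions on the angles. Its sequels \cite{liu2,liu3} take
the angles in the first quadrant, carry the postulate over to the standard
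parametrization, and find agreement with the data of that time. We know of no
later improvement of the maximum.

Here we solve the first-quadrant problem at every value of $|V_{ud}|$, and
obtain a sharp bound in every Euler parametrization. We then find the maximum
over all of $E$, which is two and a half times Liu's value. Last, we compare
all first-quadrant versions with experiment. The tools, concavity of a Schur
complement and the gradient estimate for a strongly concave function, are
standard in convex analysis \cite{bv}.

Inserting Eqs.(\ref{post}) and (\ref{id1}) in Eq.(\ref{X}) gives the function
studied in \cite{liu},
\begin{equation}\label{Xp}
X=|xyz\,S|\,(1-x)\sqrt{\frac{(1-y)(1-z)}{(1+y)(1+z)}\,G}\; .
\end{equation}
It tends to zero at the boundary of $E$. Indeed $G=0$ there, so
$\sin\delta\to0$ unless some cosine tends to $-1$, and in that case the
corresponding $s_i$ tends to zero. Hence $X$ attains a maximum in $E$, and
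also in each of the convex sets
\[
A=\{p\in E:\ x,y,z>0\},\qquad B=\{p\in E:\ x<0,\ y>0,\ z<0,\ S>0\},
\]
on whose boundaries it vanishes.

On $A$ and on $B$, we arrange $F=\ln X$ as
\begin{equation}\label{F}
F=\ln\big[|x|(1-x)\big]+\ln\Big[y\sqrt{\frac{1-y}{1+y}}\,\Big]
+\ln\big[|z|(1-z)\big]+\ln S+\frac12\ln\frac{G}{1-z^2}.
\end{equation}
The second derivatives of the first three terms are
\[
-\frac1{x^2}-\frac1{(1-x)^2},\qquad
-\frac1{y^2}-\frac{2y}{(1-y^2)^2},\qquad
-\frac1{z^2}-\frac1{(1-z)^2},
\]
and each is less than $-1$. The fourth term is concave. So is the fifth,
because
\[
\frac{G}{1-z^2}=\min_{a,b}\,\big(1+a^2+b^2+2ax+2by+2abz\big)
\]
is a minimum of affine functions of $p$. Thus for any $p,q$ both in $A$ or
both in $B$,
\begin{equation}\label{conc}
F(p)\le F(q)+\nabla F(q)\cdot(p-q)-\tfrac12|p-q|^2 .
\end{equation}
Each of the two sets therefore has exactly one stationary point $p^*$, its
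point of maximum. Maximizing the right side of Eq.(\ref{conc}) over $p$, and
adding Eq.(\ref{conc}) for the pairs $(p^*,q)$ and $(q,p^*)$, we get
respectively
\begin{equation}\label{cert}
X(q)\le X(p^*)\le X(q)\,e^{|\nabla F(q)|^2/2},\qquad
|p^*-q|\le|\nabla F(q)| .
\end{equation}
So a single trial point $q$ bounds the maximum from both sides. The gradient
is
\begin{equation}\label{grad}
\begin{split}
F_x&=\frac1x-\frac1{1-x}+\frac1S+\frac{yz-x}{G},\\
F_y&=\frac1y-\frac1{1-y^2}+\frac1S+\frac{xz-y}{G},
\end{split}
\end{equation}
with $F_z$ obtained from $F_y$ by $y\leftrightarrow z$. We take Liu's point
$q_A\in A$ and a new point $q_B\in B$. Substitution gives the following
values, where the last three rows are rounded.
\begin{center}
\begin{tabular}{c|cc}
 & $q_A$ & $q_B$\\ \hline
$(x,y,z)$ & $(0.49666,\,0.56766,\,0.56766)$
          & $(-0.56638,\,0.72867,\,-0.70106)$\\
$S$ & $2.63198$ & $0.46123$\\
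$G$ & $0.42893842$ & $0.23542930$\\
$10^5\,\nabla F$ & $(2.7,\,-0.7,\,-0.7)$ & $(0.5,\,-4.1,\,0.2)$\\
$X$ & $0.03829577$ & $0.09585165$
\end{tabular}
\end{center}
In both cases $|\nabla F|<5\times10^{-5}$, and Eq.(\ref{cert}) yields
\begin{equation}\label{encl}
0.0382957<\max_AX<0.0382958,\qquad 0.0958516<\max_BX<0.0958517 .
\end{equation}
The first of these proves that Liu's number is the maximum for angles in the
first quadrant.

We now stay in the first quadrant and fix $x=|V_{ud}|\in(0,1)$. The
corresponding slice of $A$ is convex, and on it $F$ is strictly concave and
symmetric in $y,z$. The maximum $M(x)$ of $X$ on the slice is thus reached at
a unique point, which has $y=z$. Put $t=1/(1+x)$. For $y=z$, Eqs.(\ref{id2})
and (\ref{Xp}) give $X=x(1-x^2)^{3/2}R(y,t)$, where
\begin{equation}\label{R}
R(y,t)=\frac{y^2(1-y)}{1+y}\,(1+2yt)\sqrt{1-2y^2t}\; .
\end{equation}
Consequently $M(x)=x(1-x^2)^{3/2}R(y,t)$, with $y$ the unique root in
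$0<y<\sqrt{(1+x)/2}$ of
\begin{equation}\label{root}
\frac1y-\frac1{1-y^2}+\frac1{1+x+2y}-\frac{y}{1+x-2y^2}=0 .
\end{equation}
By continuity, the values of $X$ on the slice fill the interval $(0,M(x)]$.

The function $M$ obeys sharp bounds in closed form. The positive numbers
$a=y+2y^2t$ and $b=1-2y^2t$ have the sum $1+y$. By the inequality of
arithmetic and geometric means, $a\sqrt b\le2[(1+y)/3]^{3/2}$, with equality
only for $a=2b$. Hence
\[
R(y,t)\le\frac{2}{3\sqrt3}\,y(1-y)\sqrt{1+y}\, ,
\]
with equality only for $t=(2-y)/(6y^2)$. The derivative of the right side has
the sign of $2-y-5y^2$, so that side is largest at $y_+=(\sqrt{41}-1)/10$.
There the condition for equality becomes $t=5/6$, that is, $x=1/5$. We call
this largest value $C_+$.

For a lower bound, note that $R(y,\frac12)=y^2(1-y)\sqrt{1-y^2}$ has a
derivative with the sign of $2-y-4y^2$. It is largest at
$y_-=(\sqrt{33}-1)/8$, where it has a value $C_-=0.11524\ldots$. Also
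\[
R(y_-,\tfrac45)>0.1157,\qquad R(\tfrac12,\tfrac45)>0.1161,\qquad
R(\tfrac12,1)>0.1178 .
\]
Since $\ln R$ is concave in $t$, it follows that $R(y_-,t)>C_-$ for
$\frac12<t\le\frac45$, and $R(\frac12,t)>C_-$ for $\frac45\le t<1$. Moreover
$\max_yR(y,t)\to C_-$ as $t\to\frac12$. We have proved that for all $0<x<1$,
\begin{equation}\label{main}
C_-\,x(1-x^2)^{3/2}<M(x)\le C_+\,x(1-x^2)^{3/2},
\end{equation}
with
\begin{equation}\label{const}
\begin{split}
C_+&=\sqrt{\frac{8\,(411-41\sqrt{41})}{84375}}\simeq0.11865,\\
C_-&=y_-^2(1-y_-)\sqrt{1-y_-^2}\simeq0.11524 .
\end{split}
\end{equation}
Neither constant can be improved. The upper bound is reached at $c_1=1/5$,
$c_2=c_3=y_+$, and the ratio of $M$ to the lower bound tends to one as
$c_1\to1$. The two bounds differ by less than $3\%$. Unitarity alone would
allow $X=s_1^2c_1/4$, so the postulate costs exactly one further power of
$s_1$.

Eq.(\ref{post}) depends on the parametrization, and there are nine of Euler
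type \cite{fx}; invariant formulae for their phases are given in
\cite{yang}. Each singles out one element of $V$, which we call the pivot.
Let $m$ be its modulus, and let $k,k'$ and $r,r'$ be the other moduli in its
column and in its row. The three mixing angles are
\begin{equation}\label{angles}
\arccos m,\qquad \arctan(k'/k),\qquad \arctan(r'/r),
\end{equation}
up to replacing any of them by its complement. Permutations of rows and
columns leave $X$ unchanged. Moving the pivot to the corner of
Eq.(\ref{KM}), we see that the phase, reduced to an angle
$\phi\in[0,\pi/2]$, satisfies
\begin{equation}\label{phi}
\sin\phi=\frac{(1-m^2)\,X}{m\,kk'\,rr'} .
\end{equation}
By a {\it version} of the postulate we mean a choice of the pivot and of the
complements. It holds if the three chosen angles, all in $(0,\pi/2)$, are the
sides of a spherical triangle whose area $\delta$ has $\sin\delta=\sin\phi$.
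There are $9\times8=72$ versions. The original one has the pivot $V_{ud}$.
The one in \cite{liu2,liu3} with sides $\pi/2-\theta_{ij}$ has the pivot
$V_{ub}$.

In the $36$ versions whose first side has the cosine $x=m$, the invariant is
given by Eq.(\ref{Xp}). In the other $36$ we have $x=\sqrt{1-m^2}$, and
Eq.(\ref{phi}) shows that Eq.(\ref{Xp}) is multiplied by $x/\sqrt{1-x^2}$.
The two families therefore obey, respectively,
\begin{equation}\label{all}
X\le C_+\,m(1-m^2)^{3/2},\qquad X\le C_+\,m^2(1-m^2),
\end{equation}
and equality occurs in both. In the second family $X\le C_+/4<0.0297$. So the
largest invariant in all $72$ versions is $\max_AX\simeq0.0382958$.

Next we return to the KM form and admit every spherical triangle. An obtuse
angle can be removed from Eq.(\ref{KM}) by redefining phases, but this does
not preserve Eq.(\ref{post}), so obtuse triangles give new matrices. For
example, the sides $120^\circ,45^\circ,135^\circ$ have $S=\sqrt G=1/2$. They
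give $\delta=90^\circ$ and $X=3/32$, far above $0.038$.

To find the maximum over $E$, write Eq.(\ref{X}) as
\[
6\sqrt3\,X=\Big[\tfrac{3\sqrt3}{2}|x|(1-x^2)\Big]
\sqrt{1-(2y^2-1)^2}\;\sqrt{1-(2z^2-1)^2}\;|\sin\delta| .
\]
None of the four factors exceeds one. At a point of maximum their product
exceeds $0.995$, by Eq.(\ref{encl}), and hence so does each factor. With
$\cos\delta=(S^2-G)/(S^2+G)$, this gives
\begin{equation}\label{loc}
0.54<|x|<0.62,\qquad 0.45<y^2,z^2<0.55,\qquad
\frac9{11}<\frac{S^2}{G}<\frac{11}9 .
\end{equation}
If $xyz<0$, then $G<1-x^2-y^2-z^2<0$, which is impossible. If $x,y,z>0$, then
$S>2$ and $G\le1$, against Eq.(\ref{loc}). If $x>0$ and $y,z<0$, then
$0<S<0.28$, while Eq.(\ref{id2}) gives $G>0.45^2-0.17^2>0.17$, again against
Eq.(\ref{loc}). So $x<0$ and $yz<0$, and then $S>1-0.62+0.67-0.75>0$. The
point thus lies in $B$, or in its image under $y\leftrightarrow z$. We
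conclude that
\begin{equation}\label{global}
X^{Max}=\max_EX=0.0958516\ldots\simeq\frac{0.9961}{6\sqrt3}\, .
\end{equation}
It is reached at exactly two points, which are exchanged by
$\theta_2\leftrightarrow\theta_3$. One of them lies within $5\times10^{-5}$
of $q_B$, where
\begin{equation}
\theta_1\simeq124.5^\circ,\qquad \theta_2\simeq43.2^\circ,\qquad
\theta_3\simeq134.5^\circ,\qquad \delta\simeq92.9^\circ .
\end{equation}

The angles of the triangle {\bf db} are
\[
\alpha=\arg\Big(-\frac{V_{td}V_{tb}^*}{V_{ud}V_{ub}^*}\Big),\quad
\beta=\arg\Big(-\frac{V_{cd}V_{cb}^*}{V_{td}V_{tb}^*}\Big),\quad
\gamma=\arg\Big(-\frac{V_{ud}V_{ub}^*}{V_{cd}V_{cb}^*}\Big).
\]
At $q_B$, Eq.(\ref{KM}) gives $V_{ud}V_{ub}^*\simeq0.40389\,s_1$ and
$V_{cd}V_{cb}^*\simeq(-0.19673+0.34941\,i)\,s_1$, so that
\begin{equation}
\alpha\simeq59.34^\circ,\qquad\beta\simeq60.04^\circ,\qquad
\gamma\simeq60.62^\circ .
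\end{equation}
The nearly right triangle of \cite{liu} is thus replaced by a nearly
equilateral one.

We turn to experiment. The prediction $74.9^\circ\le\gamma\le75.7^\circ$ of
\cite{liu3} disagrees with the measured $\gamma=(63.2^{+2.3}_{-2.2})^\circ$
\cite{lhcb}, but this tests only one version. To treat all $72$, write
$v_{ij}=|V_{ij}|$ and
$\bar\rho+i\bar\eta=-V_{ud}V_{ub}^*/(V_{cd}V_{cb}^*)$. We show that no version
holds for any unitary matrix with
\begin{equation}\label{box}
\begin{gathered}
0.223\le v_{us}\le0.227,\qquad 0.039\le v_{cb}\le0.044,\qquad v_{ub}<0.005,\\
0.13\le\bar\rho\le0.19,\qquad 0.34\le\bar\eta\le0.375,\qquad v_{td}<0.01 .
\end{gathered}
\end{equation}
This region contains the two-standard-deviation ranges of the global fit
\cite{pdg}, which has $\lambda=0.22517\pm0.00068$,
$v_{cb}/\lambda^2\simeq0.826^{+0.017}_{-0.015}$,
$\bar\rho=0.1576^{+0.0092}_{-0.0091}$ and
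$\bar\eta=0.3556^{+0.0071}_{-0.0069}$.

First we bound the other moduli. Put $R_u^2=\bar\rho^2+\bar\eta^2$ and
$R_t^2=(1-\bar\rho)^2+\bar\eta^2$. Unitarity gives
$v_{ub}=R_uv_{cd}v_{cb}/v_{ud}$ and $v_{td}=R_tv_{cd}v_{cb}/v_{tb}$, as well as
\[
v_{us}^2-v_{cd}^2=v_{cb}^2-v_{ts}^2=v_{td}^2-v_{ub}^2
=v_{cd}^2v_{cb}^2\Big(\frac{R_t^2}{v_{tb}^2}-\frac{R_u^2}{v_{ud}^2}\Big).
\]
The normalization of the first row and the last column gives
$0.9738<v_{ud}<0.9749$ and $v_{tb}>0.999$. Since $R_t^2-R_u^2=1-2\bar\rho$,
the bracket lies between $0.61$ and $0.742$. It follows that
\begin{equation}\label{mod}
\begin{gathered}
0.9989<v_{cd}/v_{us}<1,\qquad v_{cd}>0.2227,\qquad 0.9729<v_{cs}<0.9741,\\
0.980<v_{ts}/v_{cb}<0.985,\qquad 0.198<v_{td}/v_{ts}<0.22 .
\end{gathered}
\end{equation}

Next we bound the nine phases. The ranges of $\bar\rho$ and $\bar\eta$ give
$\sin\alpha>0.993$, $0.36<\sin\beta<0.421$ and $0.87<\sin\gamma<0.945$. Since
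$X$ is twice the area of the triangle {\bf db},
\begin{align*}
X&=v_{ud}v_{ub}v_{td}v_{tb}\sin\alpha=v_{cd}v_{cb}v_{td}v_{tb}\sin\beta\\
 &=v_{ud}v_{ub}v_{cd}v_{cb}\sin\gamma=\bar\eta\,v_{cd}^2v_{cb}^2 .
\end{align*}
Eq.(\ref{phi}) then leads to the following table.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|c}
pivot & $\sin\phi$ & range\\ \hline
$ud$ & $\sin\alpha\cdot v_{tb}(1-v_{ud}^2)/(v_{us}v_{cd})$
     & $\phi>78^\circ$\\
$tb$ & $\sin\alpha\cdot v_{ud}(1-v_{tb}^2)/(v_{ts}v_{cb})$
     & $\phi>78^\circ$\\ \hline
$cd$ & $\sin\beta\cdot v_{tb}(1-v_{cd}^2)/(v_{cs}v_{ud})$
     & $20^\circ<\phi<27^\circ$\\
$td$ & $\sin\beta\cdot v_{cb}(1-v_{td}^2)/(v_{ts}v_{ud})$
     & $20^\circ<\phi<27^\circ$\\
$ts$ & $\sin\beta\cdot v_{cd}v_{cb}(1-v_{ts}^2)/(v_{us}v_{cs}v_{ts})$
     & $20^\circ<\phi<27^\circ$\\ \hline
$ub$ & $\sin\gamma\cdot v_{cd}(1-v_{ub}^2)/(v_{us}v_{tb})$
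     & $59^\circ<\phi<72^\circ$\\
$cb$ & $\sin\gamma\cdot v_{ud}(1-v_{cb}^2)/(v_{cs}v_{tb})$
     & $59^\circ<\phi<72^\circ$\\
$us$ & $\sin\gamma\cdot v_{cd}v_{cb}(1-v_{us}^2)/(v_{us}v_{cs}v_{ts})$
     & $59^\circ<\phi<72^\circ$\\ \hline
$cs$ & $\bar\eta\cdot v_{cd}v_{cb}(1-v_{cs}^2)/(v_{us}v_{cs}v_{ts})$
     & $\phi<2^\circ$
\end{tabular}
\end{center}
For the last column we used Eqs.(\ref{box}) and (\ref{mod}). The factor after
the dot lies between $0.987$ and $1.05$ in the first eight rows. It is below
$1.002$ in the three rows with $\gamma$, and below $0.057$ in the last row.

Now we bound the area. In the first quadrant, Eq.(\ref{id2}) and the symmetry
of $G$ give $\tan(\delta/2)<s_i/(1+c_i)$, so $\delta$ is smaller than every
side. In particular, a version holds only if $\delta=\phi$. For each pivot,
each angle in Eq.(\ref{angles}) has its sine or its cosine below $0.235$. A
side is therefore either short, below $14^\circ$, or long, above $76^\circ$.
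If some side is short, then $\delta<14^\circ$. If all sides are long, we use
\begin{equation}\label{low}
\tan\frac\delta2\ge\frac{\sqrt{1-x^2-y^2-z^2}}{1+x+y+z}
\end{equation}
with $x,y,z<0.235$, and find $\delta>55^\circ$. This excludes the pivots
$cd$, $td$ and $ts$. It also shows that the other pivots, except $cs$, need
three long sides.

For $ub$, $cb$ and $us$, the cosines of the long sides are, in some order,
below $0.23$, $0.045$ and $0.006$. Eq.(\ref{low}) gives
$\tan(\delta/2)>0.758$, so $\delta>74^\circ>\phi$. For $ud$, one long side has
a cosine above $0.223$, so $\delta<78^\circ<\phi$. For $tb$, two of the
cosines exceed $0.19$ and $0.039$. Then
$\tan(\delta/2)<\sqrt{1-0.19^2}/1.229<0.8$, and again $\delta<78^\circ<\phi$.

Only the pivot $cs$ is left. Its three short angles lie between $9.5^\circ$
and $14^\circ$. Three long sides give $\delta>55^\circ>\phi$, and exactly two
short sides violate the triangle inequality. With exactly one short side, we
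may label the cosines so that $0.97<x<0.9863$ and $0.165<y,z<0.235$. The
second form in Eq.(\ref{id2}) gives $G>0.02$, while $S<2.47$, so
$\delta>6^\circ>\phi$.

With three short sides, put $n^2=1-v_{cs}^2=v_{cd}^2+v_{cb}^2$. The cosines
are $x=v_{cs}$, $y=v_{us}/n$ and $z=v_{cd}/n$. We have $y>z>0.981$, hence
$S>3.934$ and $yz>z^2=1-v_{cb}^2/n^2$. Also
$v_{cb}/n^2<0.044/(0.2227^2+0.044^2)<0.854$. Writing $1-x=\kappa n^2$ with
$\kappa=1/(1+x)<0.507$, we get from Eq.(\ref{id2})
\[
\frac{G}{n^4}<\kappa\Big(\frac{2v_{cb}^2}{n^4}-\kappa\Big)
<0.507\,(2\times0.854^2-0.507)<0.4825 .
\]
Therefore
\begin{equation}\label{last}
\sin\delta<\frac{2\sqrt G}{S}<0.3532\,n^2,\qquad
\sin\phi>\frac{0.34\times0.9989}{0.985\times0.9741}\,n^2>0.3539\,n^2 ,
\end{equation}
and the last version fails as well.

In conclusion, we have solved the problem of maximal CP violation for a KM
phase equal to the solid angle of the mixing angles. Over all spherical
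triangles the maximal Jarlskog invariant is $0.0958516$. In the first
quadrant, the maximum at each $|V_{ud}|$ is given by Eqs.(\ref{R}) and
(\ref{root}), and it obeys the sharp bounds of Eq.(\ref{main}). The value
$0.0382958$ cannot be exceeded in any of the $72$ first-quadrant versions,
and none of them holds in the region of Eq.(\ref{box}).

The last statement concerns a fixed region and is not a confidence level. The
narrow margin in Eq.(\ref{last}) rests on the upper limit on $|V_{cb}|$ and
the lower limit on $\bar\eta$, so better measurements of these two will
sharpen that test. Our comparison with the data does not cover triangles with
obtuse sides.

\vspace{0.5cm}

\begin{thebibliography}{30}
\bibitem{ccft} J.H.Christenson, J.W.Cronin, V.L.Fitch and R.Turlay,
 Phys.Rev.Lett. {\bf 13}, 138 (1964).
\bibitem{lhcb} LHCb Collaboration, Progress in measurements of the CKM angle
 $\gamma$ and charm mixing at LHCb, arXiv:2611.26449.
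\bibitem{cab} N.Cabibbo, Phys.Rev.Lett. {\bf 10}, 531 (1963).
\bibitem{km} M.Kobayashi and T.Maskawa, Prog.Theor.Phys. {\bf 49}, 652 (1973).
\bibitem{cgll} J.L.Chen, M.L.Ge, X.Q.Li and Y.Liu, New Viewpoint to the Source
 of Weak CP Phase, hep-ph/9711330; Eur.Phys.J.C {\bf 9}, 437 (1999).
\bibitem{erik} F.Eriksson, On the Measure of Solid Angles, Math.Mag.
 {\bf 63}, 184 (1990).
\bibitem{jar} C.Jarlskog, Phys.Rev.Lett. {\bf 55}, 1039 (1985).
\bibitem{dgw} I.Dunietz, O.W.Greenberg and D.-d.Wu, Phys.Rev.Lett.
 {\bf 55}, 2935 (1985).
\bibitem{hrx} H.-J.He, W.Rodejohann and X.-J.Xu, Origin of Constrained Maximal
 CP Violation in Flavor Symmetry, arXiv:1507.03541.
\bibitem{liu} Y.Liu, New Constraint on Weak CP Phase, Rephasing Invariant and
 Maximal CP Violation, hep-ph/9811331.
\bibitem{liu2} Y.Liu, Cabibbo-Kobayashi-Maskawa Matrix, Unitarity Triangle and
 Geometry Origin of the Weak CP Phase, hep-ph/9811508.
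\bibitem{liu3} Y.Liu, On the Geometry Origin of Weak CP Phase, hep-ph/9910234.
\bibitem{bv} S.Boyd and L.Vandenberghe, {\it Convex Optimization}, Cambridge
 University Press, 2004, Secs. 3.2 and 9.1.2.
\bibitem{fx} H.Fritzsch and Z.Z.Xing, Phys.Rev.D {\bf 57}, 594 (1998).
\bibitem{yang} M.J.S.Yang, Rephasing invariant formulae for CP phases in
 general parameterizations of flavor mixing matrix and exact sum rules with
 unitarity triangles, arXiv:2508.17866.
\bibitem{pdg} Particle Data Group, Review of Particle Physics (2026), global
 CKM fit, as quoted in G.Sharma and G.Katoch, arXiv:2608.18812, Eq.(27).
\end{thebibliography}
\end{document}
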